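\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bk}{\mathbb K}
\newcommand{\bo}{\mathbb O}
\newcommand{\ba}{\mathbb A}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\vol}{vol}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On dimensions and ground fields of reflective lattices of IV type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all dimensions $n\ge 3$ in which a Hermitian symmetric domain of type IV has a reflective automorphic form with ground field different from $\bq$. They are exactly $3\le n\le 8$, and each of them occurs over $\bq(\sqrt2)$. We also show that the ground field of any reflective lattice of IV type in dimension at least $6$ has degree at most $4$. No restriction is imposed on the lattice, the weight or the multiplicities of zeros.
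\end{abstract}

\section{Introduction}

Reflective lattices over totally real fields are of two kinds. Hyperbolic ones define arithmetic reflection groups in hyperbolic spaces. Those of IV type have an automorphic form, on a symmetric domain of type IV, which vanishes only on mirrors of reflections. Gritsenko and Nikulin \cite{GN} proposed to view the two kinds as mirror symmetric. For both, the first parameters of a classification are the dimension $n$ of the space and the ground field $\bk$.

In the hyperbolic case, Vinberg \cite{Vin} proved that $n<30$, and Bugaenko \cite{Bug} found examples with $\bk\ne\bq$ for $n\le 8$. In \cite{Nik}, Nikulin bounded $[\bk:\bq]$ by $120$ for $n\ge6$. In the same paper he conjectured that reflective lattices of IV type with $n\ge 3$ form finitely many similarity classes, for all dimensions and all ground fields together.

Over $\bq$, much is now known about IV type. Wang \cite{Wang} proved that reflective forms exist exactly for $n\le20$, $n=22$ and $n=26$. Ma \cite{Ma} and Li and Wang \cite{LW} proved finiteness theorems for forms of bounded slope or bounded multiplicities. For $\bk\ne\bq$ the arithmetic quotients are compact. There are then no Fourier expansions, Jacobi forms or hyperbolic lattices at cusps, on which the known dimension bounds depend. Bruinier \cite{Bru} extended Borcherds' construction to this case, but we know of no earlier bound for the dimension or for the ground field.

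The main result of this paper (Theorems \ref{thfor9} and \ref{thexist}) is the following.

\medskip
{\it A reflective lattice of IV type of dimension $n\ge3$ with ground field different from $\bq$ exists if and only if $n\le8$.}
\medskip

Together with \cite{Wang}, this gives the complete list of dimensions over all fields. We also prove the mirror of the main theorem of \cite{Nik}: {\it for $n\ge6$ the degree of the ground field is at most $4$} (Theorem \ref{thfor6}).

In Sect.~\ref{sec:cross}, we restrict a reflective form to a mirror of maximal multiplicity, which plays the role of the narrow face of \cite{Nik}. Siegel's formula then bounds the discriminant of $\bk$. This is close in spirit to the volume estimates of \cite{Ma}.

In Sect.~\ref{sec:appl}, we deduce the bound for the degree, and we show that only four real quadratic fields are possible for $n\ge9$.

In Sect.~\ref{sec:four}, we exclude these four fields. Poisson summation turns reflectivity into a linear equation whose coefficients are sums of Bessel functions, and we show that it has no non-zero solution. The equation expresses the vanishing of a Poincar\'e series. It is thus an analogue of the obstruction principle of Borcherds \cite{Bor99} and the converse theorem of Bruinier \cite{Bru14}, but we derive it directly.

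In Sect.~\ref{sec:ex}, we construct examples over $\bq(\sqrt2)$. They come from the automorphic product of weight $8$ attached to an involution of the Leech lattice. So a form from Moonshine attains the maximal dimension over number fields, in line with the hope expressed in \cite{Nik}.

We do not prove Nikulin's finiteness conjecture here, and we do not bound the degree for $n=3,4,5$. We do not claim that the degree bound $4$ is sharp.

\section{Some basic facts about divisors on domains of type IV}\label{sec:basic}

Throughout, $\bk\neq\bq$ is a totally real field of degree $d$, with ring of integers $\bo$, discriminant $D$, class number $h$ and narrow class number $h^+$. We write $\Nm$ for the absolute value of the norm and $\ba_f$ for the finite adeles.

Let $T$ be an $\bo$-lattice in a quadratic space $(V,Q)$ of dimension $n+2$, and put $(x,y)=Q(x+y)-Q(x)-Q(y)$. We say that $T$ is {\it of IV type and dimension $n$} if, after $Q$ is multiplied by a constant, $V$ has signature $(n,2)$ for one embedding $\sigma_0$ and is positive definite for the others. (The sign is opposite to that of \cite{Nik}.) The domain $\Omega(V)$ is a component of
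$$\{\mathbb C\omega\subset V\otimes_{\sigma_0}\mathbb C\mid (\omega,\omega)=0,\ (\omega,\bar\omega)<0\},$$
and $O^+(T)$ is its stabilizer in $O(T)$.

A vector $x$ with $Q(x)$ totally positive defines a divisor $H_x=\Omega(x^\perp)$. It is a {\it mirror} if the reflection $s_x(y)=y-(y,x)x/Q(x)$ preserves $T$. The lattice $T$ is {\it reflective} if $O^+(T)$ has a non-zero holomorphic automorphic form $\Phi$ of weight $w>0$ whose divisor is supported on mirrors. It suffices to have such a form for a subgroup of finite index, since one can multiply its translates.

The space $V$ is anisotropic, so arithmetic quotients of $\Omega(V)$ are compact. Let $Z$ be a divisor on a smooth quotient, and let $\mathcal L$ be the line bundle of forms of weight one. The {\it density} of $Z$ is $\dens Z=Z\cdot\mathcal L^{n-1}/\mathcal L^n$. It does not change under finite coverings. The divisor of a form of weight $w$ has density $w$.

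\begin{lemma}\label{lemres}
Let $\Phi$ have weight $w$ and divisor $\sum m(H)H$, where the $H$ are of the form $H_x$. Let $Q(r)$ be totally positive. Then the divisor $\sum_{H\ne H_r}m(H)(H\cap H_r)$ of $H_r$ has density $w+m(H_r)$.
\end{lemma}

\begin{proof}
It is the divisor of the restriction of $\Phi(\omega)/(\omega,r)^{m(H_r)}$ to $H_r$, which is a form of weight $w+m(H_r)$. This is the quasi-pullback of \cite{BKPS}.
\end{proof}

We use Siegel's formula in its geometric form; see \cite{Weil}, \cite{Kud} and \cite{Bru}. By strong approximation for the spin group, it holds on each connected quotient. Let $\psi=\prod\psi_v$ be a character of $\ba_f$ with conductor $\widehat\bo$. We give $\widehat\bo$ volume $1$, and we use on quadratic spaces the measure self-dual for $\psi((x,y))$.

\begin{theorem}[Siegel]\label{thsiegel}
Let $W$ be a quadratic space of dimension $2\ell\ge5$ with signatures as above. Let $\nu\in\bk$ be totally positive, and let $\phi$ be a Schwartz function on $W(\ba_f)$. The divisor $Z(\nu,\phi)=\sum_{x\in W,\,Q(x)=\nu}\phi(x)H_x$ has density
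$$
C_\ell\Nm(\nu)^{\ell-1}\int_{\ba_f}\int_{W(\ba_f)}\phi(x)\,\psi\bigl(b(Q(x)-\nu)\bigr)\,dx\,db,
\qquad C_\ell=\frac{(2\pi)^{d\ell}}{\Gamma(\ell)^dD^{\ell-1/2}}.
$$
\end{theorem}

This expression is unchanged when $Q$ and $\nu$ are multiplied by the same element of $\bk^\times$. For factorizable $\phi$ the double integral is a product of {\it local densities}.

\begin{lemma}\label{lemgauss}
Let $\bk_v$ have residue field of order $q$. Let $M\subset W_v$ be a lattice of volume $u$ on which $Q$ is integral. Then $u\le1$, and the local density of any coset of $M$ is at most $u+\eta$, where $\eta=(q-1)/(q^\ell-q)$.
\end{lemma}

\begin{proof}
We have $M\subset M^*$ and $\vol M^*=1/u$, so $u\le 1$. By orthogonality of characters, the square of the absolute value of $\int\psi_v(bQ(x))dx$ over the coset is at most
$$u\cdot\vol(M\cap b^{-1}M^*)\le\min(u^2,|b|^{-2\ell}).$$
Take square roots, and integrate the first bound over $|b|\le1$ and the second over $|b|>1$.
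\end{proof}

\section{Mirrors crossing a mirror of maximal multiplicity}\label{sec:cross}

For $\ell>2$ put
$$
E(\ell)=\prod_{\pp}\Bigl(1+q^{-\ell}+\frac{2(q-1)}{q^\ell-q}\Bigr),\qquad
\Theta(\ell)=\sum_{g\ge3,\ \cos(2\pi/g)\in\bk}\varphi(g)\Bigl(\frac{\rho_g}{4}\Bigr)^{d(\ell-1)}.
$$
Here $q=\Nm\pp$ and $\varphi$ is the Euler function. We put $\rho_g=p^{2/\varphi(g)}$ if $g$ is a power of a prime $p$, and $\rho_g=1$ otherwise.

\begin{proposition}\label{prcross}
If $T$ is reflective of dimension $n\ge4$ and $\ell=(n+1)/2$, then
\begin{equation}\label{eqcross}
2D^{\ell-1/2}<\Bigl(\frac{(2\pi)^\ell}{\Gamma(\ell)}\Bigr)^dE(\ell)\,\bigl(h^++\Theta(\ell)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $H_r$ be a mirror on which $\Phi$ has maximal multiplicity. By Lemma \ref{lemres}, the sum of the divisors $H\cap H_r$ over all other mirrors $H$ has density $R>1$. We bound $R$ from above.

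Fix a finite place $v$ with uniformizer $\pi_v$. If $s_x$ and $s_{x'}$ preserve $T_v$, then the trace of $s_xs_{x'}$ is integral. Hence
\begin{equation}\label{eqint}
(x,x')^2/Q(x)Q(x')\in\bo_v.
\end{equation}
For $i=0,1$, consider the vectors $x$ such that $s_x$ preserves $T_v$ and $Q(x)$ has valuation $i$. They form a bounded set. By \eqref{eqint}, they lie in a lattice $L_i$ on which $Q/\pi_v^i$ is integral, and we can arrange that $(L_0,L_1)\subset\pi_v\bo_v$. For almost all $v$ we take $L_0=T_v$, and the case $i=1$ does not occur.

Let $u_i\le 1$ be the volume of $L_i\cap r^\perp$ for the form $Q/\pi_v^i$. Since $L_1\cap r^\perp\subset\pi_v(L_0\cap r^\perp)^*$, we have $u_0u_1\le q^{-\ell}$. Thus $u_0+u_1\le1+q^{-\ell}$.

Choose representatives $a$ of the totally positive square classes of $\bk$. Every mirror is $H_x$ for exactly two vectors $\pm x$ with $Q(x)=a$, for a single $a$. If it meets $H_r$, then $(x,r)^2/Q(x)Q(r)=4\cos^2\theta$ is an algebraic integer with all conjugates in $[0,4)$. By Kronecker's theorem, $\theta$ is a rational multiple of $\pi$.

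Fix $a$ and $t=(x,r)$, and apply Theorem \ref{thsiegel} to $(r^\perp,Q/a)$ with $\nu=\sin^2\theta$. By Lemma \ref{lemgauss}, the corresponding mirrors contribute to $R$ at most
$$
\tfrac12\,C_\ell\Nm(\sin^2\theta)^{\ell-1}\prod_v(u_{i(v)}+\eta),
$$
where $i(v)$ is the parity of the valuation of $a$.

First let $t=0$. For prescribed parities $i(v)$ there are at most $h^+$ classes $a$: their number is at most $h$ times the number of totally positive units modulo squares. Summing over all parities gives at most $\frac12C_\ell E(\ell)h^+$.

Now let $t\ne0$. Then $\theta\in(0,\pi)$ determines both $a$ and $t$. If $\theta/\pi$ has denominator $g$, then $\cos(2\pi/g)\in\bk$ and $\Nm(\sin^2\theta)=(\rho_g/4)^d$. There are $\varphi(g)$ such angles. These terms give at most $\frac12C_\ell E(\ell)\Theta(\ell)$, and \eqref{eqcross} follows.
\end{proof}

\section{Application to ground fields of reflective lattices}\label{sec:appl}

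We first record bounds for the terms of \eqref{eqcross}. Both $E$ and $\Theta$ decrease with $\ell$. For $\ell\ge7/2$, so does $C_\ell$ when $\ell$ increases by $1/2$, because
$$\sqrt{2\pi}\,\Gamma(\ell)/\Gamma(\ell+\tfrac12)<1.39<D^{1/2d}.$$
Thus \eqref{eqcross} holds with $\ell=7/2$ if $n\ge6$, and with $\ell=5$ if $n\ge9$. Comparison with the Euler product over $\bq$ gives $E(7/2)\le1.55^d$ and $E(5)\le1.126^d$.

We have $\rho_3=3$, and $\rho_g\le\sqrt5$ for $g\ge4$. The numbers $g$ in $\Theta$ satisfy $\varphi(g)\le2d$, hence $g\le8d^2$. So
$$
\Theta(\ell)\le2(3/4)^{d(\ell-1)}+16d^3(\sqrt5/4)^{d(\ell-1)}.
$$
This gives $\Theta(7/2)<0.6$ for $d\ge6$, and $\Theta(5)<1/4$ for $d\ge4$. Listing the possible $g$ gives $\Theta(7/2)<0.6$ for $d=5$, $\Theta(5)<0.07$ for $d=3$, and $\Theta(5)<1/4$ for $d=2$.

Finally, Minkowski's bound for ideal classes gives
\begin{equation}\label{eqclass}
h^+\le2^{d-1}h,\qquad h\le\zeta(2)^d(d!/d^d)^2D.
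\end{equation}

\subsection{Ground fields in dimensions $n\ge6$}

We use the following unconditional bounds \cite{DyD}, \cite{Odl}. The root discriminant of a totally real field exceeds $9$ in degrees $\ge7$, and $16.5$ in degrees $\ge15$. The root discriminant of any field of degree $\ge20$ exceeds $9$. For totally real fields of small discriminant we refer to the tables of \cite{Voi}.

\begin{theorem}\label{thfor6}
The ground field of a reflective lattice of IV type and dimension $n\ge6$ has degree at most $4$.
\end{theorem}

\begin{proof}
Assume that $d\ge5$. Proposition \ref{prcross} gives
\begin{equation}\label{eq6}
2D^3<290^d(h^++0.6).
\end{equation}
By \eqref{eqclass}, $D^{2/d}<955\,(d!/d^d)^{2/d}<260$, so $D^{1/d}<16.2$. The Hilbert class field is totally real and has the same root discriminant. Hence $dh\le14$ and $h\le2$.

Now $h^+\le2^d$, and \eqref{eq6} gives $D^{1/d}<580^{1/3}<8.4$. Hence $dh\le6$, so $h=1$ and $h^+$ is a power of $2$. The narrow class field has degree $dh^+<20$, so $h^+\le2$.

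Then \eqref{eq6} gives $D^{1/d}<6.74$. But the least discriminants in degrees $5$ and $6$ are $14641$ and $300125$, and their roots exceed $6.8$.
\end{proof}

\subsection{Ground fields in dimensions $n\ge9$}

\begin{proposition}\label{prfour}
There are no reflective lattices of IV type and dimension $n\ge9$ over the quadratic fields of discriminants $5$, $8$, $12$ and $13$.
\end{proposition}

The proof needs a finer method, and it occupies Sect.~\ref{sec:four}.

\begin{theorem}\label{thfor9}
Every reflective lattice of IV type and dimension $n\ge9$ has ground field $\bq$.
\end{theorem}

\begin{proof}
Assume that $d\ge 2$. By Theorem \ref{thfor6}, $d\le4$. Proposition \ref{prcross} gives
\begin{equation}\label{eq9}
2D^{9/2}<408.1^d\,E(5)\,(h^++\Theta(5))<460^d(h^++1/4).
\end{equation}
With \eqref{eqclass} we obtain $D^{7/2}<\frac5{16}\,1514^d(d!/d^d)^2$. Thus $D\le31$ for $d=2$, $D\le162$ for $d=3$, and $D\le800$ for $d=4$. All such fields have $h=1$, so $h^+\le2^{d-1}$.

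For $d=2$, \eqref{eq9} now gives $D\le15$, and Proposition \ref{prfour} applies.

The other fields have $D=49$, $81$, $148$ and $725$. The last three violate \eqref{eq9}. For $D=49$ we have $h^+=1$. The least prime norms are $7$, $8$ and $13$, and $E(5)<1.002$. So the middle term of \eqref{eq9} is less than $7.3\cdot10^7$, while $2\cdot49^{9/2}>8\cdot10^7$.
\end{proof}

\section{Reflective lattices over four quadratic fields}\label{sec:four}

Here we prove Proposition \ref{prfour}. Let $D\in\{5,8,12,13\}$, let $T$ be reflective, and put $k=(n+2)/2\ge11/2$. We have $h=1$, and $h^+=1$ unless $D=12$. Let $\varepsilon>1$ be the fundamental unit and $\delta$ a generator of the different. We choose $\psi$ so that $\exp(2\pi i\tr(x/\delta))\psi(x)=1$ for $x\in\bk$.

\subsection{Choice of the lattice}

\begin{lemma}\label{lemgood}
After changing $T$ and rescaling $Q$, we may assume that $Q(T)\subset\bo$ and that every $T_v$ contains two orthogonal hyperbolic planes. If $D\ne12$, the scaling factor can be taken totally positive.
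\end{lemma}

\begin{proof}
This is a form of Watson's reduction, and only finitely many places need attention. Let $L$ be maximal among the $O(T_v)$-stable lattices on which $Q$ is integral. Put
$$
L'=\{x\in L\mid(x,L)\subset\pp,\ Q(x)\in\pp\},\qquad
L''=\{x\in L'\mid(x,L')\subset\pp^2,\ Q(x)\in\pp^2\}.
$$
The lattice $L+\pp^{-1}L''$ is stable, and $Q$ is integral on it. So $L''=\pp L$.

Therefore $(L/L',Q)$ and $(L'/\pp L,Q/\pi_v)$ are quadratic spaces over the residue field with no non-zero singular vector in their radicals. One of them has dimension at least $6$, and so contains two hyperbolic planes. These lift to $(L,Q)$ or to $(L',Q/\pi_v)$.

Replace $T_v$ by that lattice, and divide $Q$ by a generator of $\pp$ in the second case. The group $O(T)$ can only grow, so the new lattice is reflective.
\end{proof}

We call $\nu\in\bk^\times$ {\it admissible} if $Q/\nu$ has the signatures fixed in Sect.~\ref{sec:basic}. For $D\ne12$ this means that $\nu$ is totally positive. Put $A=T^*/T$. An {\it index} is a pair $(\mu,\nu)$ with $\mu\in A$, $\nu$ admissible and $Q(\mu)\equiv\nu\bmod\bo$.

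For each index, the primitive vectors $r\in T^*$ of class $\mu$ with $Q(r)=\nu$ exist and form one orbit of $O^+(T)$. This is Eichler's criterion. Locally, Eichler transformations make the first hyperbolic coordinate of $r$ equal to $1$. They then change the component orthogonal to that plane by any lattice vector. The global statement follows by strong approximation for $\mathrm{Spin}(V)$ and $\mathrm{Spin}(r^\perp)$.

So the multiplicity of $\Phi$ along $H_r$ is a function $m(\mu,\nu)$. If $H_r$ is a mirror, then $r/Q(r)\in T$, and hence
\begin{equation}\label{eqroot}
\nu=1/a,\qquad a\in\bo,\qquad a\mu=0.
\end{equation}
Define $c(\mu,\nu)$ by M\"obius inversion from
\begin{equation}\label{eqmob}
m(\mu,\nu)=\sum_{(t)}c(t\mu,t^2\nu),
\end{equation}
where the sum is over the non-zero ideals of $\bo$. The function $c$ is also supported on indices satisfying \eqref{eqroot}. Let $\phi_\nu$ be the function equal to $c(\mu,\nu)$ on $\mu+\widehat T$ for each index $(\mu,\nu)$, and to zero elsewhere. Then
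$$
\operatorname{div}\Phi=\tfrac12\sum_\nu Z(\nu,\phi_\nu).
$$
Here and below, $\nu$ and $a$ run over representatives modulo squares of units, and only finitely many terms are non-zero. Since $w>0$, we have $c\ne0$.

\subsection{Gauss sums and Bessel sums}

For $b\in\bk/\bo=\ba_f/\widehat\bo$ put
$$
G_{\nu,b}(z)=\int_{V(\ba_f)}\phi_\nu(x)\,\psi\bigl(b(Q(x)-\nu)+(x,z)\bigr)dx.
$$

\begin{lemma}\label{lemG}
Let $b$ have exact denominator $e\in\bo$.

(a) $G_{\nu,b}(z)=0$ unless $ez\in\widehat T^*$.

(b) For $y\in T^*$, the number $G_{\nu,b}(y/e)$ depends only on $y\bmod T$ and $Q(y)$. Its absolute value depends only on $y\bmod T$.

(c) $\sum_{y\in T^*/T}|G_{\nu,b}(y/e)|^2=\Nm(e)^{-2k}\sum_\mu|c(\mu,\nu)|^2$.

(d) If $e$ is a unit, then $G_{\nu,0}(y/e)=|A|^{-1/2}\sum_\mu c(\mu,\nu)\psi((\mu,y)/e)$.
\end{lemma}

\begin{proof}
For (a), translate $x$ by $e\widehat T$. For (b), write $b=u/e$ with $u\in\widehat\bo^\times$, and let $y,y'\in\widehat T^*$ with $y'-y\in\widehat T$. Translating $x$ by $(y'-y)/u$ gives
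$$
G_{\nu,b}(y'/e)=\psi\bigl((Q(y)-Q(y'))/ue\bigr)\,G_{\nu,b}(y/e).
$$
By (a) and this formula, (c) is Plancherel's identity. Part (d) holds because $\vol\widehat T=|A|^{-1/2}$.
\end{proof}

\begin{lemma}\label{lemB}
For all $x,x'>0$,
$$
\frac{4\pi^2}{\sqrt D}\sum_{j\in\bz}\bigl|J_{k-1}(x\varepsilon^j)J_{k-1}(x'\varepsilon^{-j})\bigr|\le C\Bigl(\frac{Dxx'}{16\pi^2}\Bigr)^3,
$$
where
$$
C=\frac{5}{32}\cdot\frac{4\pi^2(16\pi^2)^3}{D^{7/2}\log\varepsilon}\sum_{l\in\bz}\ \prod_{j=-3}^3\Bigl((k-1+j)^2+\frac{\pi^2l^2}{\log^2\varepsilon}\Bigr)^{-1/2}.
$$
\end{lemma}

\begin{proof}
Put $f(x)=J_{k-1}(x)^2x^{-6}$. By Cauchy's inequality, the sum over $j$ is at most $(xx')^3\sup_x\sum_jf(x\varepsilon^j)$. By Poisson summation in $\log x$, this supremum is at most $(\log\varepsilon)^{-1}\sum_l|I(\pi l/\log\varepsilon)|$, where
$$
I(y)=\int_0^\infty J_{k-1}(x)^2x^{-7-2iy}dx=\frac{\Gamma(\frac72+iy)\,\Gamma(k-4-iy)}{2\sqrt\pi\,\Gamma(4+iy)\,\Gamma(k+3+iy)}
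$$
by \cite[\S13.41]{Wat}. The beta integral shows that $|\Gamma(\frac72+iy)/\Gamma(4+iy)|$ is largest at $y=0$. Hence $|I(y)|\le\frac5{32}\prod_{j=-3}^3|k-1+j+iy|^{-1}$.
\end{proof}

The constant $C$ decreases with $k$, and the series converges quickly. It gives the following upper bounds.
$$
\begin{array}{c|cccc|cc|c}
D&5&5&5&5&8&8&12,\ 13\\
n&9&10&11&\ge12&9&\ge10&\ge9\\ \hline
C&11.6&4.65&2.15&1.1&1.42&0.62&0.31
\end{array}
$$

\subsection{The linear equation for multiplicities}

For totally positive $\xi$ put
$$
B(\xi)=\prod_\sigma\Gamma(k)(2/x_\sigma)^{k-1}J_{k-1}(x_\sigma),\qquad x_\sigma=4\pi\sqrt{\sigma(\xi)}/|\sigma(\delta)|,
$$
and put $B(0)=1$. For $y\in T^*$ with $Q(y)$ admissible, define
$$
P(y)=\tfrac12C_k\sum_\nu\Nm(\nu)^{k-1}\sum_{e\in\bo\setminus0}B\bigl(\nu Q(y)/e^2\bigr)\sum_bG_{\nu,b}(y/e),
$$
where $b\in\bk/\bo$ has exact denominator $e$. From the definitions, with $x_\sigma$ taken for $\xi=\nu\nu'/e^2$,
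\begin{equation}\label{eqnorm}
C_kB(\nu\nu'/e^2)=\frac{4\pi^2}{\sqrt D}\,\frac{\Nm(e)^{k-1}}{\Nm(\nu\nu')^{(k-1)/2}}\prod_\sigma J_{k-1}(x_\sigma),
\quad \prod_\sigma x_\sigma=\frac{16\pi^2\Nm(\nu\nu')^{1/2}}{D\Nm(e)}.
\end{equation}
By Lemmas \ref{lemG} and \ref{lemB}, the series $P(y)$ converges absolutely. It depends only on the index of $y$, and the sum of the absolute values of its terms is $O(\Nm(Q(y))^{2-k/2})$.

\begin{proposition}\label{prP}
For every index, $c(\mu,\nu)=P(\mu,\nu)$.
\end{proposition}

\begin{proof}
Let $r\in T^*$ be primitive with $Q(r)$ admissible, and fix $\nu$. Let $f_\infty$ be the probability density on $\bk\otimes\br$ which is proportional to $\prod_\sigma\bigl(1-t_\sigma^2/\sigma(4\nu Q(r))\bigr)_+^{k-3/2}$. For $t\in\ba_f$ put
$$
f_0(t)=\int_{\ba_f}\int_{(x,r)=t}\phi_\nu(x)\psi\bigl(b(Q(x)-\nu)\bigr)\frac{dx}{dt}\,db.
$$
Both functions are continuous with compact support. Their Fourier transforms at $\lambda\in\bk$ are $B(\lambda^2\nu Q(r))$ and $\sum_{b\in\bk/\bo}G_{\nu,b}(\lambda r)$.

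Consider the terms of $Z(\nu,\phi_\nu)$ other than $H_r$, and sort them by $t=(x,r)$. Apply Theorem \ref{thsiegel} to $r^\perp$, with $\nu-t^2/4Q(r)$ in place of $\nu$. The constants are related by the beta integral
$$\int_{-1}^1(1-s^2)^{k-3/2}ds=\sqrt\pi\,\Gamma(k-\tfrac12)/\Gamma(k).$$
We find that these terms cut out on $H_r$ a divisor of density
$$
\sqrt D\,C_k\Nm(\nu)^{k-1}\sum_{t\in\bk}f_\infty(t)f_0(t)
=C_k\Nm(\nu)^{k-1}\sum_{\lambda\in\bk}B(\lambda^2\nu Q(r))\sum_{b}G_{\nu,b}(\lambda r).
$$
The equality is Poisson summation. The term $\lambda=0$ is $\dens Z(\nu,\phi_\nu)$.

Sum over $\nu$ with the factor $\frac12$. By Lemma \ref{lemres}, the left side gives $w+m(H_r)$. The terms $\lambda=0$ give $w$. Since $r$ is primitive, Lemma \ref{lemG}(a) leaves only $\lambda=t/e$ with $t\in\bo$, where $e$ is the denominator of $b$. Hence
$$
m(H_r)=\sum_{(t)}P(tr).
$$
All these sums converge absolutely, since the terms of $P(tr)$ have total size $O(\Nm(t)^{4-k})$ and $k-4>1$. Every index is that of a primitive vector. So we may compare with \eqref{eqmob} and apply M\"obius inversion.
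\end{proof}

Put
$$
X_a=\Nm(a)^{(1-k)/2}\Bigl(\sum_\mu|c(\mu,1/a)|^2\Bigr)^{1/2},\qquad
z=\sum_{(e)\ne\bo}\frac{\varphi(e)}{\Nm(e)^4}=\frac{\zeta_\bk(3)}{\zeta_\bk(4)}-1,
$$
where $\varphi(e)=|(\bo/e)^\times|$. Each ideal $(e)$ has the generators $\pm\varepsilon^je$, and it is the denominator of $\varphi(e)$ elements $b$. So Proposition \ref{prP}, \eqref{eqnorm} and Lemmas \ref{lemG}(c) and \ref{lemB} give
\begin{equation}\label{eqmain}
X_{a'}\le C\sum_a\Nm(aa')^{-3/2}(1+z)X_a.
\end{equation}
The summand $1$ in $1+z$ comes from the units $e$.

\subsection{The fields $\bq(\sqrt3)$ and $\bq(\sqrt{13})$}

Multiply \eqref{eqmain} by $\Nm(a')^{-3/2}$ and sum over $a'$. An ideal has at most $h^+$ admissible generators modulo squares of units. Since $c\ne0$, we obtain
$$
1\le h^+C\,\zeta_\bk(3)^2/\zeta_\bk(4).
$$
The zeta quotient is less than $1.32$ for $D=12$, less than $2.1$ for $D=13$, and less than $1.25$ for $D=8$. This excludes $D=12$ and $D=13$. It also excludes $D=8$ with $n\ge10$.

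\subsection{Discriminant groups over $\bq(\sqrt2)$ and $\bq(\sqrt5)$}

Now let $D=5$ or $8$, so that the elements $a$ correspond to ideals. Let $f_a$ be the proportion of $\mu\in A$ with $a\mu=0$ and $Q(\mu)\equiv1/a$. These subsets of $A$ are disjoint, and for $a=1$ the subset is $\{0\}$. Put
$$
\kappa^2=\sum_{a\ne1}f_a\Nm(a)^{-3},\qquad s=\sum_{a\ne1,\ f_a>0}\Nm(a)^{-3}\le\zeta_\bk(3)-1,
$$
$$
M=\frac{4\pi^2}{\sqrt D}\sum_{j\in\bz}J_{k-1}\Bigl(\frac{4\pi\varepsilon^j}{\sqrt D}\Bigr)J_{k-1}\Bigl(\frac{4\pi\varepsilon^{-j}}{\sqrt D}\Bigr).
$$
By Lemma \ref{lemB}, $|M|\le C$.

Lemma \ref{lemG}(d) improves the contribution of the units $e$ to \eqref{eqmain}. For $a=a'=1$ it is at most $|M||A|^{-1/2}X_1$. If one of $a,a'$ is $1$ and the other is $a''\neq1$, the summand $1$ can be replaced by $\sqrt{f_{a''}}$. For $Y=(\sum_{a\ne1}X_a^2)^{1/2}$ we therefore get
$$
X_1\le\alpha X_1+\beta Y,\qquad Y\le\beta X_1+\gamma Y,
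$$
$$
\alpha=|M||A|^{-1/2}+Cz,\qquad\beta=C(\kappa+z\sqrt s),\qquad\gamma=Cs(1+z).
$$
These inequalities force $c=0$ as soon as
\begin{equation}\label{eqtest}
\alpha<1,\qquad\beta^2<(1-\alpha)(1-\gamma).
\end{equation}
To check \eqref{eqtest} we need two facts about $A$.

\begin{lemma}\label{lemA}
If $D=8$ and $n=9$, then $|A|\ge8$. If $D=5$, then $|A|\ge5$, and $|A|\ge16$ for $n=9,10,11$.
\end{lemma}

\begin{proof}
The Clifford invariants of $V$ at the two real places are different, because the signatures are $(n,2)$ and $(n+2,0)$. By reciprocity, the invariant is non-trivial at some finite place.

For odd $n$ the determinant of $T$ is $2\Delta$ with $\Delta\in\bo$. If $\Delta$ were a unit, the even Clifford algebra of $T$ would be an Azumaya algebra, and so split at all finite places. Thus $|A|=4\Nm(\Delta)$ is at least $8$ for $D=8$, and at least $16$ for $D=5$.

Let $n$ be even and $D=5$. The same argument with the full Clifford algebra gives $|A|>1$. The Gram matrix is alternating modulo $2$, so the determinant is either odd or divisible by $4$. Hence $|A|\ge16$, or else $T$ is unimodular at $2$ and $|A|\in\{5,9,11\}$.

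In the latter case, if $n=10$, then $\bk(\sqrt{\det T})$ is a totally real quartic field of discriminant $25|A|\le275$. The least such discriminant is $725$, so this is impossible.
\end{proof}

\begin{lemma}\label{lemf}
Let $\pp=(a)$ be a prime of norm $q$, let $A_\pp$ be the $\pp$-part of $A$, and put
$$A_\pp'=\{\mu\in A_\pp\mid a\mu=0,\ Q(\mu)\in\pp^{-1}\}.$$
Then $f_a\le\theta_q|A'_\pp|/|A|$, where $\theta_q=2/q$ for odd $q$ and $\theta_q=(q+1)/q^2$ for even $q$. If $q$ is even and $n$ is odd, then $A_\pp'$ has index at least $q$ in $A_\pp$.
\end{lemma}

\begin{proof}
The function $aQ$ is a quadratic form on the $\mathbb F_q$-space $A_\pp'$. Such a form takes a given non-zero value on a proportion at most $\theta_q$ of the vectors.

If $A_\pp'=A_\pp$, then $T_\pp$ is the sum of an even unimodular lattice and a rescaled even unimodular lattice. For even $q$ both summands have even rank, so $n$ is even.
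\end{proof}

\subsection{The field $\bq(\sqrt2)$}

Only $n=9$ remains. Here $z<0.079$ and $s<0.1521$. By Lemma \ref{lemf}, $f_a\le1/2$ for the prime of norm $2$. All other $a\ne1$ have norm at least $4$. So $\kappa^2\le1/16+1/128$.

With $|M|\le C\le1.42$ and $|A|\ge8$, we get $\alpha<0.62$, $\beta<0.43$ and $\gamma<0.24$. Thus \eqref{eqtest} holds, and $\bq(\sqrt2)$ is excluded.

\subsection{The field $\bq(\sqrt5)$}

Here $z<0.0216$ and $s<0.02756$. The least norms of elements $a\ne1$ are $4$, $5$, $9$, $11$ and $16$. The first two belong to $a=2$ and to a generator $p$ of $(\sqrt5)$. By Lemma \ref{lemf}, $f_2\le5/16$, and so
$$
\kappa^2\le\frac5{16}\cdot\frac1{64}+\frac{11}{16}\cdot\frac1{125}<0.102^2.
$$

For $n=9,10$ we need $M$ itself. The values of $J_{k-1}(4\pi\varepsilon^j/\sqrt5)$ are as follows.
$$
\begin{array}{c|ccccc}
j&0&1&-1&2&-2\\ \hline
n=9&0.3812&-0.1996&0.1290&0.0654&0.0212\\
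n=10&0.3329&-0.0766&0.0781&&
\end{array}
$$
For the remaining terms we use $|J_{k-1}(x)|\le(x/2)^{k-1}/\Gamma(k)$ for the small argument, and $|J_{k-1}(x)|\le0.79x^{-1/3}$ (see \cite{Lan}) for the large one. This gives $|M|<1.75$ for $n=9$ and $|M|<1.95$ for $n=10$.

For $n=9$ we also need a better bound for $\kappa$. By Lemma \ref{lemf}, the sum of the $f_a$ with $4\nmid a$ is at most $1/4$, and $f_2\le\frac5{64}|A_2|/|A|$. There are two cases.

(i) $A=A_2$. Then only powers of $2$ occur among the $a$. So $s\le1/63$ and
$$\kappa^2\le5/4096+1/4096<0.0383^2.$$

(ii) $A\ne A_2$. Then $|A|\ge5|A_2|\ge20$. If $|A_2|=4$, then $f_2=0$ and $f_p\le1/10$. If $|A_2|\ge16$, then $f_2\le1/64$ and $f_p\le1/40$. In either case $f_2/64+f_p/125\le1/1250$. Separating the other $a$ according to whether $4$ divides $a$, we get
$$
\kappa^2\le\frac1{1250}+\frac1{4\cdot729}+\frac1{4096}<0.0373^2.
$$

With Lemma \ref{lemA} and the table for $C$, we obtain the following upper bounds.
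$$
\begin{array}{l|ccc}
&\alpha&\beta&\gamma\\ \hline
n=9,\ \text{(i)}&0.689&0.477&0.189\\
n=9,\ \text{(ii)}&0.643&0.475&0.327\\
n=10&0.589&0.492&0.132\\
n\ge11&0.590&0.230&0.070
\end{array}
$$
Every row satisfies \eqref{eqtest}. Thus $\bq(\sqrt5)$ is excluded, and Proposition \ref{prfour} is proved.

\section{Reflective lattices over $\bq(\sqrt2)$ in dimensions $3\le n\le8$}\label{sec:ex}

Let $\bo=\bz[\sqrt2]$ and $\varepsilon=1+\sqrt2$. Let $S$ be the totally positive definite unimodular $\bo$-lattice with Gram matrix
$$
\begin{pmatrix}2+\sqrt2&1\\1&2-\sqrt2\end{pmatrix},
$$
and let $r$ be its first basis vector. We write $S(-\varepsilon)$ for $S$ with the form multiplied by $-\varepsilon$. Put
$$
T_{2j}=S^{\oplus j}\oplus S(-\varepsilon),\qquad T_{2j-1}=r^\perp\subset T_{2j}.
$$
Then $T_n$ is of IV type and dimension $n$.

We use the following known form; see \cite{Bor98} and \cite{Sch}. Let $(\Lambda,Q_\bz)$ be the even $\bz$-lattice of signature $(18,2)$, level $2$ and determinant $2^{10}$. It is unique by \cite{Nik79}. The lift of $\eta(\tau)^{-8}\eta(2\tau)^{-8}$ is a holomorphic automorphic form $\Psi$ of weight $8$ for $O^+(\Lambda)$, with a character of finite order. Its zeros are the divisors $x^\perp$ with $x\in\Lambda$, $Q_\bz(x)=1$, and those with $x\in\Lambda^*$, $Q_\bz(x)=1/2$.

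\begin{theorem}\label{thexist}
The lattice $T_n$ is reflective for $3\le n\le8$.
\end{theorem}

\begin{proof}
On $T_8$ the form $Q$ takes values in $\frac1{\sqrt2}\bo$, and elements of this ideal have even trace. Hence $Q_\bz=\frac12\tr Q$ makes $T_8$ an even $\bz$-lattice of signature $(18,2)$. Since $T_8$ is unimodular over $\bo$, its dual over $\bz$ is $\frac1{\sqrt2}T_8$. Also $Q_\bz(x/\sqrt2)=Q_\bz(x)/2$. So the determinant is $2^{10}$, the level is $2$, and this $\bz$-lattice is $\Lambda$. Both kinds of zeros of $\Psi$ have the form $x^\perp$ with $x\in T_8$ and $\tr Q(x)=2$.

The domain of $T_8$ lies in the domain of $\Lambda$. It is contained in no $x^\perp$ with $0\ne x\in T_8$, and it meets $x^\perp$ exactly when $Q(x)$ is totally positive. So $\Psi$ restricts to a non-zero form of weight $8$. The totally positive elements of $\frac1{\sqrt2}\bo$ of trace $2$ are
\begin{equation}\label{eqvalues}
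1,\qquad1+1/\sqrt2,\qquad1-1/\sqrt2.
\end{equation}
Their inverses are integers, so the corresponding reflections $s_x$ preserve $T_8$. Thus $T_8$ is reflective.

To pass from $T_{2j}$ to $T_{2j-2}$, divide the form by suitable powers of the linear functions $(\omega,x)$, for its zeros $H_x$ with $x$ in the removed summand $S$, and restrict. The weight does not decrease. A zero of the result comes from some $x=x'+x''$ with $\tr Q(x)=2$, where $x'\in T_{2j-2}$, $x''\in S$, and $Q(x')$ is totally positive. If $x''\ne0$, then both $Q(x')$ and $Q(x'')$ have trace at least $2$, which is impossible. So $x\in T_{2j-2}$, and $Q(x)$ is again in the list \eqref{eqvalues}. This treats $n=6$ and $n=4$.

To pass from $T_{2j}$ to $T_{2j-1}$, restrict to the mirror $H_r$ as in Lemma \ref{lemres}. Let $H_x$ be a zero which crosses $H_r$. Then $s_r$ and $s_x$ generate a finite dihedral group of order $2g$. Over $\bq(\sqrt2)$ the only possible odd value of $g$ is $3$, and it requires $(x,r)^2=Q(x)Q(r)$. But $Q(r)=1+1/\sqrt2$, so $Q(x)Q(r)$ is not an integer by \eqref{eqvalues}.

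Hence $g$ is even, and the dihedral group contains the reflection in the projection of $x$ to $r^\perp$. This reflection preserves $T_{2j-1}$, and its mirror is $H_x\cap H_r$. So the restricted form vanishes only on mirrors of $T_{2j-1}$. This treats $n=7,5,3$.
\end{proof}

\end{document}
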